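\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage[numbers, sort, comma, square]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[algo2e,linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{problem}{Problem}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sur}{sur}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Tight Budget Conditions for Multiobjective Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In multiobjective submodular maximization, we are given $k$ monotone submodular functions on $n$ elements and look for $B$ elements that maximize the smallest function value. Spaeh and Miyauchi gave a randomized $(1-\frac1e-\epsilon)$-approximation for budgets $B\ge 108\,k\epsilon^{-3}\log k$. We show that $B\ge k/\epsilon$ suffices. Our algorithm is deterministic and evaluates each function $\tilde O(n/\epsilon^3)$ times. The new condition is optimal up to a constant factor, as the same guarantee is NP-hard to obtain under the condition $B\ge k/(5\epsilon)$. We also treat the rest of the range $k\le B$. Unless $\mathrm P=\mathrm{NP}$, the best approximation ratio on instances with $k\le\rho B$ is $1-\frac1e-\Theta(\rho)$ as $\rho\to0$ and $\Theta(\sqrt{1-\rho})$ as $\rho\to1$.
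\end{abstract}

\section{Introduction}

Submodular functions model diminishing returns, and many selection tasks amount to maximizing one over the sets of at most $B$ elements. For a monotone function, the greedy algorithm achieves the ratio $1-\frac1e$~\cite{NWF78}, and a better constant is NP-hard to obtain~\cite{Feige98}.

Robust experimental design~\cite{Krause08} and fair influence maximization~\cite{Tsang19} ask for one set that is good for $k$ such functions at once, one for each scenario or group. The difficulty of this multiobjective problem depends on how $k$ compares to $B$. Without a restriction on $k$, no positive ratio is possible unless $\mathrm P=\mathrm{NP}$~\cite{Krause08}. \citet{Udwani18} showed that the ratio $1-\frac1e-o(1)$ is achievable when $k=o(B/\log^3B)$. To our knowledge, the best result for non-constant $k$ is due to \citet{SM25}, whose randomized algorithm obtains the ratio $1-\frac1e-\epsilon$ if $B\ge108\,k\epsilon^{-3}\log k$. Its loss relative to $1-\frac1e$ is thus $O((k\log k/B)^{1/3})$. These results leave open how much loss is necessary, and they give no constant ratio when $k$ is a fixed fraction of a large budget.

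We determine the order of the loss and cover the whole range $k\le B$. Our contributions are as follows.
\begin{enumerate}
\item We give a $(1-\frac1e-\epsilon)$-approximation for $B\ge k/\epsilon$ (Theorem~\ref{thm:main}). The same algorithm gets arbitrarily close to the ratio $1-e^{-(B-k)/(B+k)}$ for all $k\le B$, and to $1-\frac1e$ if it may use $2k$ additional elements.
\item The algorithm is deterministic and uses $O(nk(\epsilon^{-3}\log 2k+\epsilon^{-1}\log 2B))$ function evaluations on a universe of size $n$ (Theorem~\ref{thm:time}), compared with $O(nkB)$ in~\cite{SM25}.
\item We give a deterministic $\Omega(\sqrt{(B-k+1)/B})$-approximation for all $k\le B$ (Theorem~\ref{thm:sqrt}).
\item We prove NP-hardness results that match both guarantees in order of magnitude and hold already for coverage functions (Theorem~\ref{thm:hard}).
\end{enumerate}
To summarize, let $\alpha^*(\rho)$ be the supremum of the constant ratios achievable in deterministic polynomial time on instances with $k\le\rho B$. If $\mathrm P\ne\mathrm{NP}$, then for every $\rho\in(0,1]$,
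\begin{equation}\label{eq:summary}
\max\Big\{1-e^{-\frac{1-\rho}{1+\rho}},\ \tfrac1{8000}\sqrt{1-\rho}\Big\}
\ \le\ \alpha^*(\rho)\ \le\
\min\Big\{1-e^{-\frac1{1+\rho}},\ 3\sqrt{1-\rho}\Big\}.
\end{equation}
As $\rho\to0$, the loss $1-\frac1e-\alpha^*(\rho)$ therefore lies between $(1-o(1))\rho/e$ and $2\rho/e$.

\section{Related Work}

\citet{Krause08} introduced the problem, proved its inapproximability by a reduction from hitting set, and gave a bi-criteria algorithm that truncates each objective at a target value. Algorithms that respect the budget fall into two groups.

The first group optimizes the multilinear extension and rounds the result. \citet{CVZ10} obtained the ratio $1-\frac1e-\epsilon$ in time $n^{O(k/\epsilon^3)}$, even under a matroid constraint. \citet{Udwani18} and \citet{Tsang19} avoided the exponential dependence on $k$ for large budgets. \citet{BCK25} studied the related covering problem with costs for constant $k$.

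The second group works with sets directly. \citet{OSU18} handled two objectives. \citet{Udwani18} gave a deterministic $(1-\frac1e-\epsilon)$-approximation in time $n^{O(k/\epsilon^4)}$. He also gave a nearly linear-time algorithm based on multiplicative weights updates (MWU), whose ratio tends to $(1-\frac1e)^2$. The closest work to ours is that of \citet{SM25}, who sample each element from a distribution that makes greedy progress on all objectives in expectation. Like the algorithms of the first group, theirs relies on concentration. It therefore spends $\Theta(\epsilon^{-2}\log k)$ elements per objective on making marginal gains small, which is the source of its budget condition. More recently, \citet{Hou26} studied the problem under differential privacy.

Our algorithm combines several known tools. It uses the extension of \citet{Lovasz83} and the linear lower bounds of \citet{Edmonds70}. It eliminates fractional coordinates by the linear-dependence argument of \citet{BF81} and \citet{BG81}. Keeping a fractional solution sparse has been useful in other submodular problems~\cite{BuchbinderF18,EN19} and in the discrepancy of coverage functions~\cite{ARW26}. The small steps come from continuous greedy~\cite{CCPV11}, which \citet{CJV15} combined with MWU~\cite{AHK12}, and our scan is a threshold rule as in~\cite{BMKK14}. What is new is that the greedy process runs on the Lov\'asz extension, with the elimination applied after every step.

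Our hardness proof builds on the coverage gadget of \citet{Feige98}. We index objectives by the coordinates of a biased long code~\cite{DS05}. We also make label cover mix by adding dummy questions, in the spirit of~\cite{FK00,Moshkovitz14}.

\section{Problem Definition}

Let $V$ be a universe of $n$ elements. For $f\colon2^V\to\R_{\ge0}$ we write $f(T\mid S)=f(S\cup T)-f(S)$ and $f(v\mid S)=f(\{v\}\mid S)$. The function is \emph{monotone} if all these marginal gains are nonnegative. It is \emph{submodular} if $f(v\mid S)\ge f(v\mid T)$ whenever $S\subseteq T$ and $v\notin T$.

\begin{problem}[Multiobjective Submodular Maximization]\label{prob}
The input consists of a set $C$ of $k$ \emph{colors}, a value oracle for a monotone submodular function $f_c\colon2^V\to\R_{\ge0}$ for each $c\in C$, and an integer budget $B\le n$. The task is to maximize $\min_{c\in C}f_c(S)$ subject to $|S|\le B$.
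\end{problem}

We assume $k\le B$ throughout. We fix a nonempty optimal set $O$ and denote its value by $\OPT$. Let $M=\min_{c}\max_{v}f_c(\{v\})$. The best singletons of the $k$ colors form a feasible set, and nonnegative submodular functions are subadditive. Hence
\begin{equation}\label{eq:M}
M\le\OPT\le BM,
\end{equation}
and we may assume $M>0$.

\paragraph{Further Notation.}
We write $\one_S$ for the indicator vector of $S$. For $x\in[0,1]^V$, let $\supp(x)=\{v:x_v>0\}$, and call a coordinate \emph{fractional} if it lies in $(0,1)$. The \emph{Lov\'asz extension} of $f$ is
\[
\hat f(x)=\int_0^1f(\{v:x_v>s\})\,ds .
\]
Each ordering $\pi=(v_1,\dots,v_n)$ of $V$ defines an affine function
\[
L_f^\pi(x)=f(\emptyset)+\sum_{j=1}^nx_{v_j}\,f(v_j\mid\{v_1,\dots,v_{j-1}\}).
\]
We say that $\pi$ \emph{sorts} $x$ if $x_{v_1}\ge\dots\ge x_{v_n}$.

\begin{lemma}[\cite{Edmonds70,Lovasz83}]\label{lem:lovasz}
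If $f$ is monotone and submodular, then $L_f^\pi(x)\le\hat f(x)\le f(\supp(x))$ for every ordering $\pi$. The first inequality is an equality if $\pi$ sorts $x$.
\end{lemma}

\begin{proof}
Submodularity gives $L_f^\pi(\one_S)\le f(S)$ for all $S$, with equality when $S$ is a prefix of $\pi$. Integrate this over the sets $S=\{v:x_v>s\}$, which are prefixes if $\pi$ sorts $x$. The second inequality follows from monotonicity.
\end{proof}

\section{Our Algorithm}\label{sec:alg}

A single element need not help all colors, so we let the greedy algorithm add small fractions of elements. We keep at most $k$ coordinates fractional at all times. Rounding is then trivial: we return the support and pay for fewer than $k$ extra elements. The following lemma maintains this invariant without any loss in the Lov\'asz extensions.

\begin{lemma}\label{lem:reduce}
Given monotone submodular functions $(g_c)_{c\in C}$ and $x\in[0,1]^V$, we can compute a point $x'=\textsc{Reduce}(x)\in[0,1]^V$ with at most $k$ fractional coordinates such that $\|x'\|_1\le\|x\|_1$ and $\hat g_c(x')\ge\hat g_c(x)$ for all $c\in C$.
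\end{lemma}

\begin{proof}
Fix an ordering $\pi$ that sorts $x$, and start with $x'=x$. While $x'$ has more than $k$ fractional coordinates, choose $k+1$ of them. There is a nonzero direction $d$, supported on these coordinates, along which all $k$ affine functions $L^\pi_{g_c}$ are constant. Choose its sign so that $\sum_vd_v\le0$, and move $x'$ along $d$ until one of the chosen coordinates reaches $0$ or $1$. Each move removes a fractional coordinate and does not increase $\|x'\|_1$. At the end, Lemma~\ref{lem:lovasz} gives $\hat g_c(x')\ge L^\pi_{g_c}(x')=L^\pi_{g_c}(x)=\hat g_c(x)$.
\end{proof}

The Lov\'asz extension is convex, so it is usually a poor guide for maximization. Let $S=\supp(x)$. Adding a small fraction of new elements earns only their marginal gain over all of $S$. This reduces the gap between $f_c(S)$ and $\OPT$, but does nothing for the gap between $\hat f_c(x)$ and $f_c(S)$. We close a $\gamma$ fraction of the second gap separately, by moving $x$ to $(1-\gamma)x+\gamma\one_S$. Since at most $k$ coordinates are fractional, this move uses only $\gamma k$ of the budget.

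Algorithm~\ref{alg} makes both moves in every iteration. It uses MWU to balance the colors when it selects the new elements. It also truncates the objectives at an estimate $\tau$ of $\OPT$, which it lowers whenever the selection fails. The parameter $t$ bounds the final value of $\|x\|_1$.

\begin{algorithm2e}[t]
\KwIn{Functions $(f_c)_{c\in C}$, budget $B$, integer $t\ge1$, rational accuracy $\eta\in(0,\frac12]$}
$m\gets\lceil\eta B\rceil$, \ $\delta\gets\eta^2/\lceil\log_2 2k\rceil$, \ $\gamma\gets\frac{\delta m}{B+m}$, \ $N\gets\big\lfloor\frac{t}{\gamma(B+m+k)}\big\rfloor$\;
$x\gets0$, \ $\tau\gets BM$, \ and $y_c\gets1$ for all $c\in C$\;
\For{$i=1,\dots,N$}{
  $S\gets\supp(x)$\;
  \While{\textup{true}}{
    Let $g_c=\min\{1,f_c/\tau\}$ for $c\in C$, and $g=\sum_cy_cg_c/\sum_cy_c$\;
    $\theta\gets(1-g(S))/(B+m)$, \ $A\gets\emptyset$\;
    \For{$v\in V\setminus S$}{
      \lIf{$|A|<m$ \textup{and} $g(v\mid S\cup A)\ge\theta$}{$A\gets A\cup\{v\}$}
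    }
    \lIf{$g(A\mid S)\ge m\theta$}{\textbf{break}}
    $\tau\gets(1-\eta)\tau$\;
  }
  $x\gets\textsc{Reduce}\big((1-\gamma)x+\gamma\one_S+\delta\one_A\big)$, using the functions $g_c$\;
  \For{$c\in C$}{
    $\ell_c^{(i)}\gets(1-\gamma)^{N-i}\big(\gamma(1-g_c(S))-\delta\,g_c(A\mid S)\big)$\;
    $y_c\gets y_c\,(1+\eta\,\ell_c^{(i)}/\delta)$\;
  }
}
\Return{$\supp(x)$}
\caption{Greedy with Few Fractional Elements}
\label{alg}
\end{algorithm2e}

\subsection{Analysis}

We first state the guarantee for general $t$. We choose $t$ in Section~\ref{sec:condition} and bound the running time in Section~\ref{sec:time}.

\begin{theorem}\label{thm:general}
Algorithm~\ref{alg} returns a set $S$ with $|S|\le t+k-1$ and
\[
\min_{c\in C}f_c(S)\ge\Big(1-e^{-t/(B+k+1)}-5\eta\Big)\OPT .
\]
\end{theorem}

Each $g_c$ is monotone and submodular with values in $[0,1]$. As $\gamma\le\delta$, we have $|\ell_c^{(i)}|\le\delta$. The weights therefore stay positive, $g$ is monotone and submodular, and $\theta\ge0$. The argument of \textsc{Reduce} lies in $[0,1]^V$ because $A$ and $S$ are disjoint. We call one pass of the while loop a \emph{scan}, and say that it \emph{fails} if it lowers $\tau$.

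\begin{lemma}\label{lem:scan}
A scan with $\tau\le\OPT$ does not fail. Hence $\tau\ge(1-\eta)\OPT$ at all times, and at most $\lceil\eta^{-1}\ln B\rceil$ scans fail in total.
\end{lemma}

\begin{proof}
If the scan ends with $|A|=m$, then $g(A\mid S)\ge m\theta$. Otherwise, every $v\notin S\cup A$ was rejected because of its gain, so $g(v\mid S\cup A)\le\theta$ by submodularity. For $\tau\le\OPT$ this gives
\[
1=g(O)\le g(S\cup A)+B\theta ,
\]
and therefore $g(A\mid S)\ge1-g(S)-B\theta=m\theta$. The remaining claims follow from~\eqref{eq:M}.
\end{proof}

Next, we show that each color follows the usual greedy recurrence up to its losses $\ell_c^{(i)}$.

\begin{lemma}\label{lem:progress}
At termination, $1-\hat g_c(x)\le(1-\gamma)^N+\sum_{i=1}^N\ell_c^{(i)}$ for every $c\in C$.
\end{lemma}

\begin{proof}
Let $z^{(i)}$ be the value of $1-\hat g_c(x)$ after iteration $i$, where $g_c$ is defined by the value of $\tau$ at that time. Initially $z^{(0)}\le1$. Consider iteration $i$ just after its successful scan. Lowering $\tau$ can only increase $g_c$ and hence $\hat g_c$, so $1-\hat g_c(x)\le z^{(i-1)}$. As $x$ vanishes outside $S$, there is an ordering $\pi$ that sorts $x$ and lists first $S$ and then $A$. For $x'=(1-\gamma)x+\gamma\one_S+\delta\one_A$, Lemma~\ref{lem:lovasz} yields
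\[
\hat g_c(x')\ge L^\pi_{g_c}(x')=(1-\gamma)\hat g_c(x)+\gamma g_c(S)+\delta g_c(A\mid S).
\]
\textsc{Reduce} does not decrease $\hat g_c$, so
\[
z^{(i)}\le(1-\gamma)z^{(i-1)}+\gamma(1-g_c(S))-\delta g_c(A\mid S).
\]
Multiplying by $(1-\gamma)^{N-i}$ and summing over $i$ proves the lemma.
\end{proof}

The weights keep the total loss small for all colors simultaneously.

\begin{lemma}\label{lem:mwu}
For every $c\in C$, we have $\sum_{i=1}^N\ell_c^{(i)}\le3\eta$.
\end{lemma}

\begin{proof}
After a successful scan, $\gamma(1-g(S))=\delta m\theta\le\delta g(A\mid S)$. Thus $\sum_cy_c\ell_c^{(i)}\le0$ for the weights used in iteration $i$, and the total weight never exceeds its initial value $k$. Fix $c$ and put $u_i=\eta\ell_c^{(i)}/\delta\in[-\eta,\eta]$. Since $\ln(1+u)\ge u-u^2$ for $|u|\le\frac12$,
\[
\ln k\ge\sum_i\ln(1+u_i)\ge\sum_iu_i-\eta\sum_i|u_i| .
\]
We multiply by $\delta/\eta$ and use $\delta\ln k\le\eta^2$ to get $\sum_i\ell_c^{(i)}\le\eta+\eta\sum_i|\ell_c^{(i)}|$. We may assume that $\sum_i\ell_c^{(i)}\ge0$. In that case,
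\[
\sum_i|\ell_c^{(i)}|\le2\sum_i\max\{0,\ell_c^{(i)}\}\le2\sum_i\gamma(1-\gamma)^{N-i}\le2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Every iteration starts with at most $k$ fractional coordinates, so it increases $\|x\|_1$ by at most $\gamma k+\delta m=\gamma(B+m+k)$. Hence $\|x\|_1\le t$ at termination. If $x$ is integral, its support has size at most $t$. Otherwise at most $t-1$ coordinates equal $1$, and the support has size at most $t-1+k$.

For the value, let $u=t/(B+m+k)$, so that $\gamma(N+1)\ge u$. From $m\le\eta B+1$ we get $(1+\eta)u\ge t/(B+k+1)$. Also, $e^{-u}-e^{-(1+\eta)u}\le\eta ue^{-u}\le\eta/2$ and $\gamma\le\eta/2$. Therefore
\[
(1-\gamma)^N\le(1-\gamma)^{N+1}+\gamma\le e^{-u}+\eta/2\le e^{-t/(B+k+1)}+\eta .
\]
By Lemmas~\ref{lem:lovasz}, \ref{lem:progress} and~\ref{lem:mwu}, the output $S$ satisfies $g_c(S)\ge1-e^{-t/(B+k+1)}-4\eta$ for all $c$. Finally, Lemma~\ref{lem:scan} and $g_c(S)\le1$ give $f_c(S)\ge\tau g_c(S)\ge(g_c(S)-\eta)\OPT$.
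\end{proof}

\subsection{The Condition on $B$}\label{sec:condition}

The largest value of $t$ that guarantees feasibility gives our main result.

\begin{theorem}\label{thm:main}
Let $\epsilon\in(0,1)$ be rational. With $t=B-k+1$ and $\eta=\epsilon/20$, Algorithm~\ref{alg} returns a set $S$ with $|S|\le B$ and
\[
\min_{c\in C}f_c(S)\ \ge\ \Big(1-e^{-\frac{B-k}{B+k}}-\frac\epsilon4\Big)\OPT\ \ge\ \Big(1-\frac1e-\frac{2k}{eB}-\frac\epsilon4\Big)\OPT .
\]
In particular, $S$ is a $(1-\frac1e-\epsilon)$-approximation whenever $B\ge k/\epsilon$.
\end{theorem}

\begin{proof}
The size bound and the first inequality follow from Theorem~\ref{thm:general}, as $\frac{B-k+1}{B+k+1}\ge\frac{B-k}{B+k}$. The function $\rho\mapsto e^{-(1-\rho)/(1+\rho)}$ equals $\frac1e$ at $\rho=0$. Its derivative is $\frac12u^2e^{1-u}\le\frac2e$, where $u=2/(1+\rho)$. This gives the second inequality. The last claim holds because $\frac2e+\frac14<1$.
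\end{proof}

Taking $t=B+k+1$ instead gives value $(1-\frac1e-5\eta)\OPT$ with at most $B+2k$ elements.

\paragraph{Comparison with prior work.}
Theorem~\ref{thm:main} weakens the condition of \citet{SM25} by the factor $108\,\epsilon^{-2}\log k$ and has no failure probability. It extends the range of the ratio $1-\frac1e-o(1)$ from $k=o(B/\log B)$ to all $k=o(B)$. If $B<k/\epsilon$, we can enumerate all feasible sets. For arbitrary budgets, we thus obtain a deterministic $(1-\frac1e-\epsilon)$-approximation in time $n^{O(k/\epsilon)}$. The earlier exponents were $O(k/\epsilon^3)$ with randomization~\cite{CVZ10} and $O(k/\epsilon^4)$ without~\cite{Udwani18}.

\subsection{Running Time}\label{sec:time}

\begin{theorem}\label{thm:time}
For $t=O(B)$, Algorithm~\ref{alg} uses $O(nk(\eta^{-3}\log2k+\eta^{-1}\log2B))$ function evaluations. The number of arithmetic operations is bounded by the same expression plus $O(Bk^3\eta^{-2}\log2k)$.
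\end{theorem}

\begin{proof}
There are $N\le t/(\delta m)=O(\eta^{-3}\log2k)$ successful scans, and Lemma~\ref{lem:scan} bounds the number of failed ones. A scan takes $O(nk)$ evaluations and operations. The same bound holds for computing $M$, and for setting up the affine functions in \textsc{Reduce}, whose input has at most $k+3$ distinct entries. This input has at most $k+m$ fractional coordinates, so \textsc{Reduce} makes at most $m$ moves. Each move takes $O(k^3)$ operations by Gaussian elimination, and there are at most $Nm\le t/\delta$ moves overall.
\end{proof}

If the function values are rationals of polynomial length, the bit complexity is polynomial as well. Indeed, the losses and the directions $d$ are computed from function values, $\tau$ and the parameters alone. Each update therefore multiplies a common denominator of $x$, or of $y$, by an integer of polynomial length.

The algorithm of \citet{SM25} uses $O(nkB)$ evaluations and $O(nB^3k\epsilon^{-2}\log k)$ time for constant success probability. For $k\ge2$ and under their budget condition, our bounds are no larger. \citeauthor{Udwani18}'s fast algorithm~\cite{Udwani18} makes $\tilde O(n/\epsilon^3)$ evaluations of weighted sums of the objectives. Our number of evaluations matches this up to logarithmic factors, with ratio $1-\frac1e-\epsilon$ in place of $(1-\frac1e)^2-\epsilon$.

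\subsection{Budgets Close to the Number of Colors}\label{sec:sqrt}

As $k$ approaches $B$, the ratio in Theorem~\ref{thm:main} decays like $1-k/B$. We now improve this to a square root.

\begin{theorem}\label{thm:sqrt}
For all $k\le B$, Problem~\ref{prob} has a deterministic polynomial-time approximation algorithm with ratio $\frac1{8000}\sqrt{(B-k+1)/B}$.
\end{theorem}

We make no attempt to optimize the constant. Put
\[
s=B-k+1,\qquad a=\big\lfloor\sqrt{sB}/2000\big\rfloor,\qquad\alpha=a/B\le1/2000 .
\]
For the three lemmas below, assume that $a\ge1$ and that $f_c(O)\ge1$ for all $c$. A set $T$ \emph{serves} the color $c$ if $f_c(T)\ge\alpha$, and our goal is to serve all colors with $B$ elements. The \emph{surplus} $\sur(T)$ is the number of colors served by $T$ minus $|T|$. A set with large surplus frees enough budget to finish with Algorithm~\ref{alg}.

\begin{lemma}\label{lem:surplus}
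Given a set $T$ with $\sur(T)+B-k\ge4a$, we can serve all colors with at most $B$ elements in polynomial time.
\end{lemma}

Let $V_c=\{v:f_c(\{v\})\ge\alpha\}$. A set \emph{hits} $c$ if it intersects $V_c$, in which case it also serves $c$. Let $r$ be the number of colors that $O$ does not hit. If $r$ is small, we can arrange that almost all of the budget $t$ of Algorithm~\ref{alg} goes to elements that hit new colors. If $r$ is large, then $O$ serves many colors through small contributions, and we turn these into surplus.

\begin{lemma}\label{lem:few}
If $B-k<4a$ and $r\le1024a$, then, given $r$, we can serve all colors with at most $B$ elements in polynomial time.
\end{lemma}

\begin{lemma}\label{lem:many}
If $B-k<4a$ and $r>1024a$, then, given $r$, we can find a set with surplus at least $4a$ in polynomial time.
\end{lemma}

All three procedures are deterministic. We prove the lemmas in Appendix~\ref{app:sqrt}.

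\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
If $a=0$, we return the best singleton of each color. By~\eqref{eq:M}, the ratio is at least $1/B>\sqrt{s/B}/2000$. Otherwise $\alpha\ge\sqrt{s/B}/4000$. We try all $\tau=2^jM\le BM$ with $j\ge0$ and all $r\in\{0,\dots,k\}$. For each guess, we run the procedures above on the functions $f_c/\tau$, and we return the best feasible set found.

One guess has $\OPT/2\le\tau\le\OPT$ and the correct value of $r$. For this guess, we serve all colors. If $B-k\ge4a$, this follows from Lemma~\ref{lem:surplus} with $T=\emptyset$. Otherwise it follows from Lemma~\ref{lem:few}, or from Lemmas~\ref{lem:many} and~\ref{lem:surplus}. The resulting value is at least $\alpha\tau\ge\frac1{8000}\sqrt{s/B}\,\OPT$.
\end{proof}

\section{Hardness of Approximation}\label{sec:hard}

We now show that both guarantees have the right order. In a \emph{coverage function}, each element covers an explicitly given subset of a finite set of points, and $f(S)$ is the fraction of points covered by $S$.

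\begin{theorem}\label{thm:hard}
Fix $\rho\in(0,1]$ and $\epsilon>0$. For instances of Problem~\ref{prob} with coverage functions and $k\le\rho B$, it is NP-hard to distinguish $\OPT=1$ from
\[
\OPT\le\min\big\{1-e^{-1/(1+\rho)},\ 3\sqrt{1-\rho}\big\}+\epsilon .
\]
\end{theorem}

\begin{corollary}\label{cor:hard}
For every fixed $\epsilon\in(0,\frac15]$, it is NP-hard to compute a $(1-\frac1e-\epsilon)$-approximation on instances with $B\ge k/(5\epsilon)$.
\end{corollary}

\begin{proof}
The function $\rho\mapsto e^{-1/(1+\rho)}$ is concave on $[0,1]$, so it is at least $\frac1e+(e^{-1/2}-e^{-1})\rho\ge\frac1e+0.23\rho$. Apply Theorem~\ref{thm:hard} with $\rho=5\epsilon$ and error $\epsilon/10$.
\end{proof}

In our instances, most colors have a private element that gives them full value. An optimal solution avoids paying for some private elements, because it concentrates the benefit of its other elements on the corresponding colors. We make it NP-hard to find such a concentration.

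We reduce from \emph{label cover}. An instance consists of a biregular bipartite multigraph $(W,U,E)$, alphabets $\Sigma$ and $R$, and a map $\psi_a\colon\Sigma\to R$ for each edge $a\in E$. A labeling assigns labels from $\Sigma$ to $W$ and from $R$ to $U$. It satisfies $a=(w,u)$ if $\psi_a$ maps the label of $w$ to the label of $u$. The \emph{value} of the instance is the largest fraction of edges satisfied by a labeling.

\begin{theorem}[\cite{AS98,ALMSS98,Raz98}; see \cite{Feige98} for regularity]\label{thm:lc}
For every $\xi>0$ there are finite alphabets $\Sigma$ and $R$ for which it is NP-hard to distinguish label cover instances of value $1$ from instances of value at most $\xi$.
\end{theorem}

We must prevent a solution from favoring one part of the graph. For $\phi\colon W\to\R$, let $\bar\phi(u)$ be the average of $\phi(w)$ over the edges $(w,u)$ at $u$. We call an instance \emph{$q$-mixing} if
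\[
\E_u\big[(\bar\phi(u)-\E\phi)^2\big]\le\Var(\phi)/q\qquad\text{for all }\phi ,
\]
where vertices are drawn uniformly.

\begin{lemma}\label{lem:mix}
For every fixed integer $q\ge1$, a label cover instance can be transformed in polynomial time into a $q$-mixing instance with the same value and the same alphabet $R$. Replacing every vertex of $W$ by the same number of twins preserves both the value and the mixing property.
\end{lemma}

For $T\subseteq W\times\Sigma$, let $T_w=\{\sigma:(w,\sigma)\in T\}$. Let $p_u(r)$ be the fraction of edges $a=(w,u)$ at $u$ with $r\in\psi_a(T_w)$. For $u\in U$ and $\omega\subseteq R$, define
\[
g_{u,\omega}(T)=1-\prod_{r\in\omega}(1-p_u(r)),\qquad f_0(T)=\E_u\,[g_{u,R}(T)] .
\]
These are coverage functions of polynomial size. The points of $g_{u,\omega}$ are the tuples $(a_r)_{r\in R}$ of edges at $u$. A pair $(w,\sigma)$ covers such a tuple if, for some $r\in\omega$, the edge $a_r$ is incident to $w$ and $\psi_{a_r}(\sigma)=r$.

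We call $\omega$ \emph{$\mu$-random} if it contains each $r\in R$ independently with probability $\mu$. The next lemma says that, when the label cover instance has small value, no small set $T$ can concentrate its benefit.

\begin{lemma}\label{lem:sound}
Let $\lambda_0\ge1$, $\zeta\in(0,1)$ and $\nu=\zeta/3$. Suppose that the instance has value at most $\xi=\nu^8/(\lambda_0+1)^4$ and is $q$-mixing for some $q\ge|R|^2/\nu^3$. Let $|T|\le\lambda|W|$ with $\lambda\le\lambda_0$, and let $\mu\in(0,1]$. Then, for uniform $u$ and independent $\mu$-random $\omega$,
\[
\Pr\big[g_{u,\omega}(T)>1-e^{-\mu\lambda}+\zeta\big]\le\zeta .
\]
In particular, $f_0(T)\le1-e^{-\lambda}+2\zeta$.
\end{lemma}

We prove both lemmas in Appendix~\ref{app:hard}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We give one construction for each bound. Each uses a rational $\mu\in(0,1)$, a constant $\lambda_0$, and a sufficiently small $\zeta>0$. These determine $\xi$ in Lemma~\ref{lem:sound}, then $R$ by Theorem~\ref{thm:lc}, and then $q$. By Lemma~\ref{lem:mix}, we may start from a $q$-mixing instance whose value is either $1$ or at most $\xi$.

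Take a list of $k'$ pairs $(u,\omega)$, with repetitions, such that a uniformly random entry has uniform $u$ and independent $\mu$-random $\omega$. Since $\mu$ is rational, a list of length $O(|U|)$ exists. By repeating the list and taking twins in $W$, we can make $k'/|W|$ equal to any fixed positive rational. We can also make both numbers multiples of any fixed integer, so that they are large and all sizes below are integers.

The universe contains $W\times\Sigma$ and one \emph{private} element for each entry of the list. For a set $S$, we write $T=S\cap(W\times\Sigma)$. Each entry $(u,\omega)$ defines a \emph{test color}. Its value is $1$ if $S$ contains its private element, and $g_{u,\omega}(T)$ otherwise. This is again a coverage function. We use two facts.
\begin{enumerate}
\item[(Y)] Suppose a labeling satisfies all edges, and let $T$ consist of the $|W|$ pairs that it assigns to $W$. Then $p_u(r)=1$ for the label $r$ of $u$. Hence $f_0(T)=1$, and $\mu k'$ test colors have value $1$. Adding $(1-\mu)k'$ private elements gives value $1$ to all test colors.
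\item[(N)] Suppose the value is at most $\xi$, and let $|S|\le\lambda_0|W|$. If $S$ has fewer than $(1-\zeta)k'$ private elements, then by Lemma~\ref{lem:sound} some test color has value at most $1-e^{-\mu\lambda_0}+\zeta$.
\end{enumerate}

\emph{First bound.} Fix a rational $\beta\in(0,\rho)$. We use the test colors and the color $f_0$, and choose the parameters so that
\[
\mu=1-\beta,\qquad k'=\beta B,\qquad|W|=(1-\beta^2)B,\qquad\lambda_0=B/|W|=1/(1-\beta^2).
\]
Then $k=\beta B+1\le\rho B$ for large $B$, and $\mu\lambda_0=1/(1+\beta)$. The solution in (Y) has $|W|+\beta k'=B$ elements, so $\OPT=1$ in that case.

Now let the value be at most $\xi$, and let $|S|\le B$. If $S$ has fewer than $(1-\zeta)k'$ private elements, then (N) gives a color of value at most $1-e^{-1/(1+\beta)}+\zeta$. Otherwise,
\[
|T|/|W|\le(1-\beta+\zeta)\lambda_0=1/(1+\beta)+\zeta\lambda_0 ,
\]
and Lemma~\ref{lem:sound} with $\lambda=|T|/|W|$ gives $f_0(T)\le1-e^{-1/(1+\beta)}+(\lambda_0+2)\zeta$. Taking $\beta$ close to $\rho$ and then $\zeta$ small proves the first bound.

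\emph{Second bound.} We may assume $\rho\ge\frac89$, since otherwise $3\sqrt{1-\rho}>1$. Fix a rational $\mu\in(0,1)$ with $1+\mu^2>1/\rho$, and set
\[
k'=|W|,\qquad\lambda_0=2+2\mu^2,\qquad B=\lambda_0|W| .
\]
We add a set $Z$ of $(\mu+2\mu^2)|W|$ new elements. Besides the test colors, we use one color with value $|S\cap Z|/|Z|$, and for each $w\in W$ one color with value $\min\{1,|T_w|\}$. Then $k=2|W|+1\le\rho B$ for large $|W|$. The solution in (Y) together with $Z$ has exactly $B$ elements, so $\OPT=1$ in that case.

Now let the value be at most $\xi$, and let $|S|\le B$. If $|T|<|W|$, some color has value $0$. If $S$ has fewer than $(1-\zeta)|W|$ private elements, then (N) gives a color of value at most $\mu\lambda_0+\zeta$. In the remaining case, $|S\cap Z|\le(2\mu^2+\zeta)|W|$, so the color of $Z$ has value at most $2\mu+\zeta/\mu$. Thus
\[
\OPT\le2\mu(1+\mu^2)+\zeta/\mu .
\]
As $\mu$ decreases to $\sqrt{(1-\rho)/\rho}$, the first term tends to $2\rho^{-3/2}\sqrt{1-\rho}\le3\sqrt{1-\rho}$. Choosing $\mu$ close to this limit and then $\zeta$ small completes the proof.
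\end{proof}

\section{Conclusion}

A budget of $\Theta(k/\epsilon)$ is both sufficient and, unless $\mathrm P=\mathrm{NP}$, necessary for a polynomial-time $(1-\frac1e-\epsilon)$-approximation. For fixed $\rho$, a constant ratio on instances with $k\le\rho B$ exists exactly when $\rho<1$, and the best ratio vanishes like $\sqrt{1-\rho}$. We have not determined the exact function $\alpha^*(\rho)$: the bounds in~\eqref{eq:summary} leave a factor of $2$ in the loss as $\rho\to0$ and a large constant factor as $\rho\to1$. The factor of $2$ arises because we pay for the $k$ fractional elements twice, once when we raise them during the run and once when we round them up. Whether one payment suffices remains open.

\appendix

\section{Omitted Proofs}

\subsection{Proofs from Section~\ref{sec:sqrt}}\label{app:sqrt}

We first record how we use Algorithm~\ref{alg}. Consider $j$ nonnegative monotone submodular functions, where $1\le j\le B$, each with value at least $1$ on $O$. Apply Theorem~\ref{thm:general} with $t=4a$ and $\eta=1/(5B^2)$. In polynomial time, we obtain a set of size at most $4a+j-1$ on which each function has value at least
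\begin{equation}\label{eq:tool}
u-\frac{u^2}2-\frac1{B^2}\ \ge\ \alpha,\qquad\text{where }u=\frac{4a}{B+j+1}.
\end{equation}
The inequality holds because $\frac43\alpha\le u\le4\alpha\le\frac1{500}$ and $B^{-2}\le\alpha/2000$.

\begin{proof}[Proof of Lemma~\ref{lem:surplus}]
Let $j$ be the number of colors that $T$ does not serve. Then $|T|+j=k-\sur(T)\le B-4a$. If $j=0$, we are done. Otherwise, by~\eqref{eq:tool}, we can serve these $j$ colors with at most $4a+j-1$ further elements.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
Let $h(T)$ be the number of colors hit by $T$. This function is monotone and submodular, and $h(O)=k-r>B-1028a>0$. Let $D=\{c:V_c=\emptyset\}$, so that $|D|\le r<k$. We apply~\eqref{eq:tool} to the $j=|D|+1$ functions $h/(k-r)$ and $f_c$ for $c\in D$. We get a set $T$ of size at most $4a+|D|$ that serves all colors in $D$. With $u=4a/(B+|D|+2)$, it satisfies
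\[
h(T)\ge(k-r)\Big(u-\frac{u^2}2-\frac1{B^2}\Big).
\]
Since $B-k+r+|D|+2\le2054a$, we have
\[
(k-r)u=4a\Big(1-\frac{B-k+r+|D|+2}{B+|D|+2}\Big)\ge4a-\frac{8216\,a^2}B .
\]
Also $(k-r)(u^2/2+B^{-2})\le9a^2/B$. As $a^2/B\le s/2000^2$, it follows that $h(T)>4a-s$.

Now add one element of $V_c$ for each color $c\notin D$ that $T$ does not hit. The resulting set serves all colors, and its size is at most
\[
(4a+|D|)+(k-|D|-h(T))<k+s=B+1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:many}]
Starting from the empty set, add elements as long as some element hits at least two new colors. Let $Q$ be the set of colors hit at the end. The constructed set has surplus at least $|Q|/2$, so we are done if $|Q|\ge8a$. Assume $|Q|<8a$ and discard this set. By the stopping rule, the sets $V_c$ with $c\notin Q$ are pairwise disjoint.

Call a set \emph{independent} if it consists of at most one element from each $V_c$ with $c\notin Q$, together with at most $2r$ arbitrary further elements. The independent sets form a transversal matroid. The set $O$ hits at least $k-r-|Q|$ colors outside $Q$, and
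\[
B-(k-r-|Q|)<r+12a\le2r .
\]
So $O$ is independent.

Define the monotone submodular functions $g_c(T)=\min\{1,f_c(T\setminus V_c)\}$. Each of the $r$ colors not hit by $O$ has $g_c(O)=1$. The greedy algorithm is a $\frac12$-approximation for maximizing a nonnegative monotone submodular function over a matroid~\cite{FNW78}. It thus finds an independent set $T_0$ with $\sum_cg_c(T_0)\ge r/2$. For $H=\{c:g_c(T_0)\ge256\alpha\}$ we get
\[
r/2\le|H|+256\alpha k\le|H|+256a\le|H|+r/4 ,
\]
so $|H|\ge r/4$.

Let $T$ contain each element of $T_0$ with probability $\frac1{32}$, pairwise independently. Fix $c\in H$ and an ordering $\pi$ that starts with $T_0$. By Lemma~\ref{lem:lovasz}, the variable $X=L^\pi_{g_c}(\one_T)$ satisfies $X\le g_c(T)\le f_c(T)$. Its mean is at least $g_c(T_0)/32\ge8\alpha$. All marginal gains of $g_c$ lie in $[0,\alpha]$, since elements of $V_c$ have gain $0$ and all other elements have $f_c(\{v\})<\alpha$. Hence $\Var(X)\le\alpha\,\E X$, and Chebyshev's inequality gives
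\[
\Pr[X<\alpha]\le\Pr\big[|X-\E X|\ge\tfrac12\E X\big]\le\frac{4\alpha}{\E X}\le\frac12 .
\]
So $T$ serves each color in $H$ with probability at least $\frac12$. Since $T_0$ is independent, it hits at least $|T_0|-2r-|H|$ colors outside $H$, and $T$ hits each of them with probability at least $\frac1{32}$. Therefore
\[
\E[\sur(T)]\ge\frac{|H|}2+\frac{|T_0|-2r-|H|}{32}-\frac{|T_0|}{32}=\frac{15|H|-2r}{32}\ge\frac{7r}{128}\ge4a .
\]

To find such a set deterministically, identify $V$ with a subset of a field $\mathbb F$ of characteristic $2$ and size $O(n)$, with $|\mathbb F|\ge32$. Keep $v\in T_0$ if $b_1v+b_2$ lies in a fixed subset of $\mathbb F$ of density $\frac1{32}$. For uniform $(b_1,b_2)\in\mathbb F^2$, these events are pairwise independent, and we can try all $O(n^2)$ pairs.
\end{proof}

\subsection{Proofs from Section~\ref{sec:hard}}\label{app:hard}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
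Replace $W$ by $W^q$ and $\Sigma$ by $\Sigma^q$. For each $\mathbf w\in W^q$, each index $j\le q$, and each original edge $a=(w_j,u)$, add an edge $(\mathbf w,u)$ with the map $(\sigma_1,\dots,\sigma_q)\mapsto\psi_a(\sigma_j)$. The new multigraph is biregular. Once we fix $j$ and the other $q-1$ coordinates of $\mathbf w$, the corresponding edges form a copy of the original instance. These copies partition the edges, so the value does not increase. Applying an original labeling coordinatewise shows that it does not decrease.

Given $\phi\colon W^q\to\R$, let $\phi_j(w)=\E[\phi\mid w_j=w]-\E\phi$. The function $\mathbf w\mapsto\phi_j(w_j)$ is the orthogonal projection of $\phi-\E\phi$ onto the mean-zero functions of coordinate $j$. These $q$ subspaces are mutually orthogonal, so $\sum_j\E[\phi_j^2]\le\Var(\phi)$. Moreover, $\bar\phi(u)-\E\phi$ is the average of $\phi_j(w)$ over all $j$ and all original edges $(w,u)$ at $u$. Jensen's inequality and biregularity give
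\[
\E_u\big[(\bar\phi(u)-\E\phi)^2\big]\le\frac1q\sum_{j=1}^q\E[\phi_j^2]\le\frac{\Var(\phi)}q .
\]

Taking twins also partitions the edges into copies of the instance, so it preserves the value by the same argument. Averaging $\phi$ over the twins of each vertex preserves $\bar\phi$ and $\E\phi$ and does not increase the variance. Hence the mixing property is preserved as well.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
We show that, for most $u$, the numbers $p_u(r)$ have sum at most $\lambda+\nu$ and are all small.

For the sum, let $\phi(w)=\min\{|T_w|,|R|\}$. Then $\sum_rp_u(r)\le\bar\phi(u)$, $\E\phi\le\lambda$, and $\Var(\phi)\le|R|^2$. By the mixing property and Chebyshev's inequality,
\begin{equation}\label{eq:mass}
\Pr_u\Big[\sum_rp_u(r)>\lambda+\nu\Big]\le\frac{|R|^2}{q\nu^2}\le\nu .
\end{equation}

For the maximum, label each $u$ by some $r_u$ that maximizes $p_u$. Label each $w$ by a uniformly random element of $T_w$, or arbitrarily if $T_w=\emptyset$. By biregularity, the fraction of edges $a=(w,u)$ with $r_u\in\psi_a(T_w)$ is $\E_u[\max_rp_u(r)]$, and the fraction of edges with $|T_w|>1/\sqrt\xi$ is at most $\lambda\sqrt\xi$. An edge that has the first property but not the second is satisfied with probability at least $\sqrt\xi$. Hence
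\[
\xi\ge\sqrt\xi\,\Big(\E_u\big[\max_rp_u(r)\big]-\lambda\sqrt\xi\Big),
\]
which gives $\E_u[\max_rp_u(r)]\le(\lambda_0+1)\sqrt\xi=\nu^4/(\lambda_0+1)$. By Markov's inequality,
\begin{equation}\label{eq:max}
\Pr_u\Big[\max_rp_u(r)>\frac{\nu^3}{\lambda_0+1}\Big]\le\nu .
\end{equation}

Fix $u$ outside the events in~\eqref{eq:mass} and~\eqref{eq:max}. Then $\sum_rp_u(r)^2\le\nu^3$. The variable $X=\sum_{r\in\omega}p_u(r)$ has mean at most $\mu\lambda+\nu$ and variance at most $\nu^3$. So $X\le\mu\lambda+2\nu$ with probability at least $1-\nu$. We have $0\le e^{-p}-(1-p)\le p^2$ for $p\in[0,1]$. Replacing the factors one at a time, we obtain in this event
\[
\prod_{r\in\omega}(1-p_u(r))\ge e^{-X}-\sum_rp_u(r)^2\ge e^{-\mu\lambda}-2\nu-\nu^3\ge e^{-\mu\lambda}-\zeta .
\]
The three excluded events have total probability at most $3\nu=\zeta$. The bound on $f_0$ follows from the case $\mu=1$, since $g_{u,R}\le1$.
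\end{proof}

\end{document}
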